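# A rigorous stability criterion for solitons of the Lugiato-Lefever model with a localized pump and the pseudo-Raman term

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove the existence and nonlinear exponential stability of solitons of the Lugiato-Lefever equation (LLE) with the *pseudo-stimulated-Raman-scattering* (pseudo-SRS) term and a localized pump, on the infinite line. For all values of the parameters, a gauge transformation reduces the nonlinear stability problem to an eigenvalue problem. For weak loss, pump, and pseudo-SRS, the latter is solved for an arbitrary pump profile. The result is a set of three explicit inequalities, which are necessary and sufficient for stability, borderline cases aside. They reveal an oscillatory instability caused by the pseudo-SRS term. Contrary to an earlier prediction based on the sech ansatz, stable solitons require linear loss rather than gain. We also find the stability window for a linear pump profile, the sharp lower bound on the pump power, and exact stable solitons for any pseudo-SRS strength.

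**Highlights**

\>Nonlinear stability of solitons is proved for the full LLE with the pseudo-SRS term. >An explicit criterion covers weak pumps of any shape. >The pseudo-SRS term splits the damping rates of the soliton's two modes. >The least pump power for a stable soliton is found. >Exact stable solitons exist for arbitrarily strong pseudo-SRS.

## 1. Introduction

A soliton can persist in a lossy medium if its phase is locked to an external pump [1,2]. The standard model of this mechanism is the Lugiato-Lefever equation (LLE) [3], i.e., the damped and driven nonlinear Schrödinger equation (NLSE). An inhomogeneous pump also selects the soliton's position [4], and a tightly focused one supports confined modes without a background [5].

Stimulated Raman scattering (SRS) [6], like its spatial-domain counterpart, the pseudo-SRS effect [7], exerts a permanent force on the soliton. In cavities, SRS limits the solitons' range of stability [8]. The force may be balanced by an intracavity potential [9].

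Gromov and Malomed [10] proposed to balance it by the gradient of the pump. Inserting the sech ansatz in equations for integral moments, they obtained a fixed point (FP), which they found to be stable with linear gain and unstable with linear loss. They supported the former conclusion by simulations in a finite domain. Their subsequent work [11] applies the same method to an unpumped model.

The stability proofs known to us concern the LLE without SRS. They cover a uniform pump [12,13], pinning by a drift term [14], and, in the work closest to the present one, a weak periodic pump of arbitrary shape. In the last case, Bengel and de Rijk [15] reduced the stability of bright solitons to the roots of a 2×2 determinant.

Two ingredients of their proof are lost when SRS is present. First, the linearization is no longer a Hamiltonian operator minus a constant, so the Krein-index count and the spectral symmetry are unavailable. Second, the nonlinearity contains a derivative, so spectral stability does not imply nonlinear stability by the usual argument. In periodic domains, the SRS term may even make the initial-value problem ill-posed [16].

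Our objective is to overcome both difficulties for the model of Ref. [10] with a localized pump. The main result is criterion (23), proved for the full equation without any ansatz. In the absence of SRS it takes the form found in Ref. [15]. With SRS it is stricter, and the difference can remove an entire stability region.

Section 2 introduces the model and a transformation which eliminates the derivative nonlinearity. The criterion is proved in Section 3 and applied to particular pumps in Section 4. Section 5 summarizes the results and their limitations.

## 2. The model, integral relations, and gauge transformation

The equation derived in Ref. [10] from the Zakharov system is

$$2iU_t+U_{xx}+2|U|^2U+\mu U(|U|^2)_x+i\nu U=f(x)e^{-i\omega_0t}.\tag{1}$$

Here $\mu\ge0$ is the pseudo-SRS strength, $\nu>0$ means loss, and $\nu<0$ means gain. For $\omega_0=-A^2/2<0$, we set $U=Au(Ax,A^2t/2)e^{-i\omega_0t}$ and rename $\mu A$, $\nu/A^2$, $A^{-3}f(x/A)$ as $\mu$, $\nu$, $f(x)$. This gives

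$$iu_t+u_{xx}-u+2|u|^2u+\mu u(|u|^2)_x+i\nu u=f(x).\tag{2}$$

The pump is any complex function in the Sobolev space $H^1=H^1(\mathbb R)$, and solutions are continuous functions of $t$ with values in $H^1$. Fields are treated as pairs of real functions, with the product $\langle u,v\rangle=\mathrm{Re}\int u^*v\,dx$. Eigenvalues refer to the complexified operators, for which the product is extended bilinearly.

The density $\rho=|u|^2$ and flux $j=\mathrm{Im}(u^*u_x)$ obey

$$\rho_t=2(I-j)_x,\qquad I\equiv\int_{-\infty}^x\left[\mathrm{Im}(u^*f)-\nu\rho\right]dx.\tag{3}$$

A stationary state $\phi\in H^1$ solves

$$\mathcal E(\phi)\equiv-\phi''+\phi-2|\phi|^2\phi-\mu\phi(|\phi|^2)'=i\nu\phi-f,\tag{4}$$

hence $\phi\in H^3$ and $I=j$. The products of Eq. (4) with $i\phi$ and $\phi'$ give the balance of the norm $N=\int\rho\,dx$ and momentum $P=\int j\,dx$:

$$\langle f,i\phi\rangle=\nu N,\qquad\langle f,\phi'\rangle=\nu P+\frac\mu2\int\rho_x^2\,dx.\tag{5}$$

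Next, we use the transformation which linearizes the Eckhaus equation [17]. A gauge transformation was also used by Ozawa and Tsutsumi [18] for the initial-value problem with this nonlinearity. We define

$$z=\Phi(u)\equiv Gu,\qquad G=\exp\left(\frac\mu2\int_{-\infty}^x\rho\,dx\right)=\left(1+\mu\int_{-\infty}^x|z|^2dx\right)^{1/2}.\tag{6}$$

The second form of $G$ follows from $(G^2)_x=\mu|z|^2$. It shows that $\Phi$ is a smooth diffeomorphism of $H^1$. Since $G_t=\mu(I-j)G$,

$$iz_t+z_{xx}=G\left[iu_t+u_{xx}+\mu\left(\rho u_x+\tfrac12\rho_xu-iju\right)+\left(\tfrac14\mu^2\rho^2+i\mu I\right)u\right].$$

By the identity $\rho u_x=(\rho_x/2+ij)u$, the first expression in parentheses equals $u\rho_x$. Thus Eq. (2) becomes

$$iz_t+z_{xx}-z+i\nu z=\left(\tfrac14\mu^2\rho^2-2\rho+i\mu I\right)z+Gf,\qquad u=z/G.\tag{7}$$

The derivative $\Phi'(u)v=G[v+\mu u\int_{-\infty}^x\mathrm{Re}(u^*v)dx]$ and its inverse, which has the same form, are bounded on both $H^1$ and $H^{-1}$. The chain rule therefore applies in both directions, and Eqs. (2) and (7) are equivalent.

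Let $\mathcal M$ be the Banach algebra of bounded functions with derivative in $L^2$. Its elements are multipliers of $H^1$. The maps $z\mapsto G^{\pm1},I$ are smooth from $H^1$ to $\mathcal M$, so the right-hand side of Eq. (7) is a smooth map of $H^1$ into itself. By Picard iteration, Eq. (7) defines a local flow in $H^1$ which depends smoothly on the input.

## 3. Analytical results

### 3.1. Reduction of nonlinear stability to the eigenvalue problem

In this subsection no parameter is assumed to be small. The linearization of Eq. (2) around a stationary state is

$$v_t=\mathcal Lv\equiv i\left[v''-v+4|\phi|^2v+2\phi^2v^*+\mu(|\phi|^2)'v+\mu\phi(\phi^*v+\phi v^*)'\right]-\nu v.\tag{8}$$

Let $\Lambda$ be the supremum of $-\nu$ and the real parts of all eigenvalues $\lambda$ of $\mathcal L$ with eigenfunctions in $H^1$ (equivalently, in $H^2$).

The linearization of Eq. (7) is $\zeta_t=\mathcal A\zeta$, where $\mathcal A=\Phi'(\phi)\mathcal L\Phi'(\phi)^{-1}$ has the same eigenvalues as $\mathcal L$. We write $\mathcal A=\mathcal A_0+B$, with

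$$\mathcal A_0=i(\partial_x^2-1)-\nu,\qquad B\zeta=V_1\zeta+V_2\zeta^*+B_c\zeta.$$

The potentials $V_{1,2}$ come from varying $z$ at fixed $G$ and $I$. They belong to $H^1$, because $I=j\in H^1$ for a stationary state.

The operator $B_c$ collects the variations of $G$ and $I$, multiplied by $H^1$ functions. Up to factors from $\mathcal M$, these variations are integrals, from $-\infty$ to $x$, of the perturbation times an $H^1$ function. Multiplication by an $H^1$ function is compact from $H^1$ to $L^1\cap L^2$, and integration is bounded from $L^1\cap L^2$ to $\mathcal M$. Hence $B_c$ is compact on $H^1$.

We now show that the operator

$$e^{\mathcal A}-e^{\mathcal A_0}=\int_0^1e^{(1-t)\mathcal A}Be^{t\mathcal A_0}dt$$

is compact. It suffices to check that $\int_0^1\|Be^{t\mathcal A_0}\zeta_n\|_{H^1}dt\to0$ whenever $\zeta_n\to0$ weakly in $H^1$. For $B_c$ this follows by dominated convergence.

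The potentials may be approximated in $H^1$ by functions $V\in C_c^\infty$. For these, the local smoothing estimate [19] states that

$$\int_0^1\|Ve^{it\partial_x^2}\zeta\|_{H^{3/2}}^2dt\le C\|\zeta\|_{H^1}^2.$$

In addition, $\|Ve^{t\mathcal A_0}\zeta_n\|_{L^2}\to0$ boundedly for each $t$, by Rellich's theorem. Interpolation between $L^2$ and $H^{3/2}$ gives the required convergence.

Thus $e^{\mathcal A}$ is a compact perturbation of $e^{-\nu}$ times a unitary operator. Its essential spectral radius is $e^{-\nu}$, and any spectrum of larger modulus consists of eigenvalues. By the spectral mapping theorem for the point spectrum [20], these are of the form $e^\lambda$. The spectral radius of $e^{\mathcal A}$ is therefore exactly $e^\Lambda$.

The operator $e^{\mathcal A}$ is the derivative, at $\Phi(\phi)$, of the smooth time-one map of Eq. (7). If $\Lambda<-\alpha<0$, this map is a local contraction with factor $e^{-\alpha}$ in an equivalent norm. If $\Lambda>0$, we use the theorem that an FP of a $C^2$ map of a Banach space is unstable when the spectral radius of its derivative exceeds 1 (Theorem 5.1.5 of Ref. [21]). Returning to $u$, we have proved the following.

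*If $\Lambda<0$, the state $\phi$ is exponentially stable. That is, for each $\alpha\in(0,-\Lambda)$ there are $\delta,C>0$ such that every input with $\|u(0)-\phi\|_{H^1}<\delta$ produces a solution for all $t\ge0$, and*

$$\|u(t)-\phi\|_{H^1}\le Ce^{-\alpha t}\|u(0)-\phi\|_{H^1}.\tag{9}$$

*If $\Lambda>0$, the state is Lyapunov unstable in $H^1$. In particular, all localized stationary states are unstable for $\nu<0$.*

### 3.2. Stationary solitons

We now set

$$\nu=\gamma\varepsilon,\qquad\mu=m\varepsilon,\qquad f=\varepsilon F,\qquad0<\varepsilon\ll1,\tag{10}$$

with fixed $\gamma=\pm1$, $m\ge0$, and $F\in H^1$. The pump need not be broad in comparison with the soliton.

Let $Q=\mathrm{sech}\,x$, $T=\tanh x$, and $Q_{\theta\xi}=e^{i\theta}Q(x-\xi)$. We define the effective potential and its second derivatives,

$$W(\theta,\xi)=\langle F,Q_{\theta\xi}\rangle-2\gamma\theta+\frac8{15}m\xi,\qquad a=W_{\theta\theta},\quad b=W_{\theta\xi},\quad d=W_{\xi\xi}.\tag{11}$$

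Note that $\int Q^2dx=2$ and $\int[(Q^2)']^2dx=16/15$. Equations (5) then show that stationary states can converge to $Q_{\theta\xi}$ in $H^1$, as $\varepsilon\to0$, only if $\nabla W=0$.

Conversely, consider a critical point of $W$ with $ad\ne b^2$. By shifting and rotating $F$, we place it at $\theta=\xi=0$. Let $\mathcal E_0$ denote $\mathcal E$ at $\mu=0$. The operator $K_0=\mathcal E_0'(Q)$ acts on the real and imaginary parts of the field as

$$L_+=-\partial_x^2+1-6Q^2,\qquad L_-=-\partial_x^2+1-2Q^2.$$

Its kernel is spanned by $e_1=iQ$ and $e_2=-Q'$, and it is invertible on their orthogonal complement [22].

We substitute $\phi=Q_{\theta\xi}+\varepsilon w$, with $w\in H^2$ orthogonal to $e_{1,2}$, in Eq. (4) and divide by $\varepsilon$:

$$\mathcal E_0'(Q_{\theta\xi})w+F-i\gamma Q_{\theta\xi}-mQ_{\theta\xi}(|Q_{\theta\xi}|^2)'+O(\varepsilon)=0.\tag{12}$$

The left-hand side is a smooth $L^2$-valued function of $(\varepsilon,\theta,\xi,w)$. By the implicit function theorem, its projection onto the complement of $e_{1,2}$ determines a smooth $w(\varepsilon,\theta,\xi)$.

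The two remaining equations are the products of Eq. (12) with $\partial_\theta Q_{\theta\xi}$ and $\partial_\xi Q_{\theta\xi}$. The first term drops out of them, and they read $\nabla W+O(\varepsilon)=0$. As the Hessian of $W$ is invertible, the same theorem gives an exact solution $\phi=Q+O(\varepsilon)$, which depends smoothly on $\varepsilon$ in $H^2$.

Let $K=\mathcal E'(\phi)$, and let $J$ denote multiplication of the field by $i$. The eigenvalue problem for this soliton is

$$Kv=\sigma Jv,\qquad\sigma=\lambda+\gamma\varepsilon.\tag{13}$$

We treat $|\sigma|\ge r$ and $|\sigma|\le r$ separately, with a small $r$ independent of $\varepsilon$.

### 3.3. Eigenvalues away from the origin

Suppose that $|\sigma|\ge r$ and $\mathrm{Re}\,\sigma\ne0$. In the components $(v,v^*)$, with $E=i\sigma$,

$$K_0-\sigma J=-\partial_x^2+\begin{pmatrix}k_1^2&0\\0&k_2^2\end{pmatrix}-Q^2\begin{pmatrix}4&2\\2&4\end{pmatrix},\qquad k_{1,2}=\sqrt{1\mp E},\quad\mathrm{Re}\,k_{1,2}>0.$$

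This operator annihilates Kaup's functions [23], as one may check by substitution:

$$\psi_1^\pm=e^{\mp k_1x}\begin{pmatrix}(T\pm k_1)^2\\-Q^2\end{pmatrix},\qquad\psi_2^\pm=e^{\mp k_2x}\begin{pmatrix}-Q^2\\(T\pm k_2)^2\end{pmatrix}.$$

The Wronskians $[\psi,\chi]=\psi^{\mathsf T}\chi'-\psi'^{\mathsf T}\chi$ do not depend on $x$. We evaluate each at an infinity where its exponential factor is bounded, and find

$$[\psi_l^+,\psi_n^-]=2k_lE^2\delta_{ln},\qquad[\psi_l^\pm,\psi_n^\pm]=0.$$

Hence the four solutions are independent, and no nonzero combination of them is localized. The Green's function (cf. Ref. [24]) is

$$\Gamma(x,y)=\sum_{l=1,2}\frac{\psi_l^+(x)\psi_l^-(y)^{\mathsf T}}{2k_lE^2}\qquad(x>y),$$

with the superscripts $\pm$ interchanged for $x<y$. Since $(1+|k_l|)^4\le C_r|E|^2$ for $|E|\ge r$,

$$|\Gamma|+|\partial_x\Gamma|\le C_r\left(1+|k_1|^{-1}+|k_2|^{-1}\right).\tag{14}$$

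The difference $K-K_0$ is a first-order differential operator whose coefficients are $O(\varepsilon)$ in $L^1$. An eigenfunction satisfies $v=-\Gamma(K-K_0)v$. Estimating both sides in the norm $\sup|v|+\sup|v'|$, we obtain

$$1\le C_r\varepsilon\left(1+|k_1|^{-1}+|k_2|^{-1}\right).$$

For small $\varepsilon$ this forces $k_1$ or $k_2$ to be $O(\varepsilon)$. Such an eigenvalue lies within $O(\varepsilon^2)$ of an edge $\sigma=\pm i$ of the continuous spectrum, as is familiar from other perturbations of the NLSE [25]. Consequently, uniformly for all eigenvalues with $|\sigma|\ge r$,

$$\mathrm{Re}\,\lambda=-\gamma\varepsilon+O(\varepsilon^2).\tag{15}$$

### 3.4. The four small eigenvalues

Let $R$ be the inverse of $K_0$ on the complement of $e_{1,2}$, with $Re_{1,2}=0$. We write

$$X=K-K_0-\sigma J=\varepsilon K_1-\sigma J+O(\varepsilon^2).$$

For $|\sigma|\le r$ and small $\varepsilon$, the operator $1+RX$ is invertible on $H^2$. The projection of Eq. (13) onto the complement gives $v=(1+RX)^{-1}e$, with $e\in\ker K_0$. Therefore $\sigma$ is an eigenvalue if and only if $\det D=0$, where

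$$D_{ln}=\langle e_l,X(1+RX)^{-1}e_n\rangle$$

is analytic in $\sigma$. With $g_n=RJe_n$, the Neumann series gives

$$\begin{aligned}D_{ln}={}&-\sigma\langle e_l,Je_n\rangle+\sigma^2\langle Je_l,g_n\rangle+\sigma^3\langle g_l,Jg_n\rangle+\varepsilon\langle e_l,K_1e_n\rangle\\&+\varepsilon\sigma\left[\langle e_l,K_1g_n\rangle-\langle g_l,K_1e_n\rangle\right]+O(\varepsilon^2+|\sigma|^4).\end{aligned}\tag{16}$$

*Terms without $\varepsilon$.* The identities $L_+(Q+xQ')=-2Q$ and $L_-(xQ)=-2Q'$ yield

$$g_1=\tfrac12(Q+xQ'),\qquad g_2=\tfrac i2xQ.$$

The coefficients of $\sigma$ and $\sigma^3$ vanish, by the antisymmetry of $J$ and by parity. The coefficient of $\sigma^2$ is $\mathrm{diag}(-1/2,1/2)$.

*The term $\sim\varepsilon$.* Let $\mathcal D_1=J$ and $\mathcal D_2=-\partial_x$, so that $e_n=\mathcal D_nQ$. The map $\mathcal E$ commutes with phase rotations and translations. Hence, by Eq. (4),

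$$K\mathcal D_n\phi=\mathcal D_n\mathcal E(\phi)=\varepsilon(\gamma J\mathcal D_n\phi-\mathcal D_nF).$$

We take the product with $e_l$, use $K_0e_l=0$, divide by $\varepsilon$, and let $\varepsilon\to0$. The result is $\langle e_l,K_1e_n\rangle=\langle F,\mathcal D_l\mathcal D_nQ\rangle$, which is the Hessian of $W$.

*The term $\sim\varepsilon\sigma$.* This term determines the damping rates. The operator $K_1$ is the sum of a symmetric part and the antisymmetric one

$$K_av=-2mQ(Q\,\mathrm{Re}\,v)'.$$

The symmetric part includes the unknown correction to the soliton's shape. It contributes only an antisymmetric matrix to the square bracket in Eq. (16), whose off-diagonal entries we call $\pm c$.

The contribution of $K_a$ is the symmetric matrix $\langle e_l,K_ag_n\rangle+\langle e_n,K_ag_l\rangle$. As $e_1$ and $g_2$ are imaginary, the only nonzero product is

$$\langle e_2,K_ag_1\rangle=\frac m2\int(Q^2)'\left[Q^2+\frac x2(Q^2)'\right]'dx=\frac m2\cdot\frac54\cdot\frac{16}{15}=\frac{2m}3.\tag{17}$$

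Altogether,

$$D=\begin{pmatrix}\varepsilon a-\sigma^2/2&\varepsilon b+\varepsilon\sigma(2m/3+c)\\\varepsilon b+\varepsilon\sigma(2m/3-c)&\varepsilon d+\sigma^2/2\end{pmatrix}+O(\varepsilon^2+|\sigma|^4).\tag{18}$$

For small $r$ and large $M$, the terms $\mp\sigma^2/2$ dominate in the annulus $M\sqrt\varepsilon\le|\sigma|\le r$, which thus contains no eigenvalues. In the remaining disk we put $\sigma=\sqrt{2\varepsilon}\,p$. The unknown constant $c$ cancels at order $\sqrt\varepsilon$, and $\det D=0$ becomes

$$(p^2-a)(p^2+d)+b^2+\tfrac43mb\sqrt{2\varepsilon}\,p+O(\varepsilon)=0,\tag{19}$$

uniformly for bounded $p$. At $\varepsilon=0$ the roots are $p^2=s_\pm$, where

$$s_\pm=\tfrac12\left(a-d\pm\sqrt\Delta\right),\qquad\Delta=(a+d)^2-4b^2,\qquad s_+s_-=b^2-ad\ne0.\tag{20}$$

By Rouché's theorem, Eq. (19) has exactly four roots, which converge to these. For $\Delta\ne0$ they are simple, and their expansion gives

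$$\lambda=\sqrt{2\varepsilon s_\pm}-\varepsilon\left(\gamma\pm\frac{4mb}{3\sqrt\Delta}\right)+O(\varepsilon^{3/2}),\tag{21}$$

where the first square root takes both of its values. Thus the pseudo-SRS term increases the damping of one oscillation mode of the soliton and reduces that of the other by the same amount.

### 3.5. The stability criterion

Let $\gamma=1$. There are three cases.

(i) At least one of $s_\pm$ is not a negative real number. Then an eigenvalue has a positive real part of order $\varepsilon^{1/2}$. This case includes $a>d$, $ad>b^2$, and $\Delta<0$.

(ii) The roots $s_\pm$ are negative and distinct, i.e., $a<d$, $ad<b^2$, and $\Delta>0$. Then Eqs. (15) and (21) give

$$\Lambda=-\varepsilon\left(1-\frac{4m|b|}{3\sqrt\Delta}\right)+O(\varepsilon^{3/2}).\tag{22}$$

(iii) The roots coincide, $s_\pm=s<0$. Near $p=i\sqrt{|s|}$, Eq. (19) reads

$$(p^2-s)^2=-\tfrac43imb\sqrt{2\varepsilon|s|}+o(\sqrt\varepsilon).$$

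If $mb\ne0$, its two roots have real parts of opposite signs and of order $\varepsilon^{1/4}$. One eigenvalue therefore has a positive real part of order $\varepsilon^{3/4}$. If $mb=0$, the last relation in Eq. (23) below is an equality.

Combining these cases with Section 3.1, we arrive at the main result.

*Let the parameters be given by Eq. (10), and let $(\theta,\xi)$ be a critical point of $W$ with $ad\ne b^2$. For all sufficiently small $\varepsilon$, Eq. (2) has a stationary soliton $\phi=Q_{\theta\xi}+O(\varepsilon)$ in $H^2$. For $\nu>0$, it is exponentially stable in the sense of Eq. (9) if*

$$\boxed{\;a<d,\qquad ad<b^2,\qquad(a+d)^2>4b^2\left(1+\frac{4\mu^2}{9\nu^2}\right),\;}\tag{23}$$

*with $\Lambda$ given by Eq. (22). It is nonlinearly unstable if any of these inequalities is strictly reversed, or if $\nu<0$.*

At $\mu=0$, conditions (23) say that the four limiting roots $p$ are distinct and imaginary. This is the criterion obtained for periodic pumps in Ref. [15]. The factor $1+4\mu^2/(9\nu^2)$ does not tend to 1 as $\varepsilon\to0$, so it changes the stability boundary at leading order.

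For the gain, $\gamma=-1$, Ref. [10] notes that the background is unstable in a large domain. Equation (21) shows that at least one of the soliton's own four eigenvalues is unstable too. Thus, in regime (10), the roles of the loss and gain are opposite to those predicted for the FP in Ref. [10].

## 4. Results for particular pumps

Here $\nu>0$ and $\mu>0$. Scaling (10) is assumed except in Section 4.4, the profile $F$ being fixed before $\varepsilon$ is taken small.

### 4.1. LLE with a smooth real pump

For real $F$, we define

$$Z(\xi)=\int F(x)Q(x-\xi)dx,\qquad q=\frac{Z'}Z,\qquad h=\frac{Z''}Z,\qquad\kappa=\frac{4\mu}{15\nu}.$$

The critical points of $W$ are given by

$$Z\sin\theta=-2,\qquad Z'\cos\theta=-2\kappa.\tag{24}$$

At these points $a=2\kappa/q$, $b=2q$, and $d=-2\kappa h/q$. Criterion (23) becomes

$$q(1+h)<0,\qquad q^4+\kappa^2h>0,\qquad\kappa|1-h|>q^2\sqrt{4+25\kappa^2}.\tag{25}$$

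Consider the linear profile used in Ref. [10], smoothly cut off at $|x|\sim L$. As $L\to\infty$, $Z$ converges, locally in $C^2$, to $\pi$ times that linear function, so that $h=0$. Nondegenerate critical points and strict inequalities found in this limit persist for large finite $L$.

Let $\beta=15\pi|f'|/(8\mu)$ be the scaled slope of the pump. Equations (24) are solvable exactly when $\beta>1$, and they give

$$|f(\xi)|=\frac{2\nu}{\pi\sqrt{1-\beta^{-2}}},\qquad q^2=\kappa^2(\beta^2-1).$$

By Eq. (25), the soliton is stable if $|f|$ *decreases* at its position and

$$1<\left(\frac{15\pi f'}{8\mu}\right)^2<1+\frac1{\kappa\sqrt{4+25\kappa^2}}.\tag{26}$$

It is unstable on an increasing slope, or above the upper limit. For comparison, the approximation of Ref. [10] gave an increasing slope, the threshold $16\mu/(45\pi)$ instead of $8\mu/(15\pi)$, and no upper limit.

### 4.2. LLE with a narrow pump

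Let $F=F_0(\sqrt\pi\ell)^{-1}\exp(-x^2/\ell^2)$. We have $|Q^{(n)}(\xi-x)-Q^{(n)}(\xi)|\le C|x|e^{|x|}Q(\xi)$ for $n\le2$. Hence, as $\ell\to0$,

$$q^2\to\tau\equiv\tanh^2\xi,\qquad h\to2\tau-1,$$

uniformly in $\xi$ and $F_0$. The last two conditions (25), in their non-strict form, become

$$\tau^2\left(1+\tfrac{21}4\kappa^2\right)\le\kappa^2(1-2\tau)\le\tau^2.\tag{27}$$

They have no solution in $0\le\tau\le1$. By compactness, for small $\ell$ one of the conditions is strictly reversed at every $\xi$. Thus, *for fixed $\mu/\nu$ and a sufficiently narrow Gaussian pump, all the solitons constructed in Section 3.2 are unstable*.

Without the pseudo-SRS factor in Eq. (23), the coefficient $21/4$ in Eq. (27) would be $-1$, and a spurious stability interval would appear. The small-amplitude pinned mode simulated in Ref. [10] is a different state, to which this conclusion does not apply.

### 4.3. The least pump power

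The functions $i\phi$ and $\phi'-i(P/N)\phi$ are orthogonal. Equations (5) and Bessel's inequality therefore give, for any nonzero stationary state,

$$\int|f|^2dx\ge\nu^2N+\frac{\mu^2\left(\int\rho_x^2dx\right)^2}{4\left(\int|\phi'|^2dx-P^2/N\right)}.$$

We divide by $\varepsilon^2$ and let $\phi\to Q_{\theta\xi}$, using $\int Q'^2dx=2/3$. A pump which supports a family of solitons must then satisfy

$$\int|f|^2dx\ge2\nu^2+\frac{32}{75}\mu^2.\tag{28}$$

*This bound is sharp even if the soliton is required to be stable.* To see this, take any $\eta>0$ and

$$F=iQ+\tfrac45mQ'+\eta QT^2,\qquad\int|F|^2dx=2+\tfrac{32}{75}m^2+\tfrac25\eta^2.\tag{29}$$

Then $\nabla W(0,0)=0$, with $a=-2\eta/3$, $b=0$, and $d=2\eta/15$. Conditions (23) hold for every ratio $\mu/\nu$, however small $\eta$ is. By Eq. (22), the decay rate is $\nu$ at leading order, which is the largest possible value of $-\Lambda$.

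### 4.4. Exact stable solitons for arbitrary pseudo-SRS strength

Section 3.1 also gives results without small parameters. Let $G$, $\rho$, and $j$ be those of a stationary state $\phi$. We multiply Eq. (8) by $G^2v^*$, integrate, and take the real part. The combination $G^2(v''+\mu\rho v')=(G^2v')'$ gives no contribution, and the term containing $(v^*)'$ is integrated by parts. This leaves

$$\frac12\frac d{dt}\int G^2|v|^2dx=\int G^2\left\{(\mu j-\nu)|v|^2+\left(2-\tfrac12\mu^2\rho\right)\mathrm{Re}\left[i(\phi v^*)^2\right]\right\}dx.$$

The weight $G^2$ is bounded above and below by positive constants. Applying the identity to eigenmodes, we obtain

$$\Lambda\le-\nu+\sup_x\left(\mu j+\rho\left|2-\tfrac12\mu^2\rho\right|\right).\tag{30}$$

In particular, $\phi=\mathrm{sech}\,x$ solves Eq. (4) exactly, for any $\mu$ and $\nu$, with the pump

$$f=i\nu\,\mathrm{sech}\,x-2\mu\,\mathrm{sech}^3x\,\tanh x.\tag{31}$$

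*This soliton is exponentially stable whenever $\nu>\max_{0\le\rho\le1}\rho\,|2-\mu^2\rho/2|$.* For example, at $\mu=2$ any $\nu>1/2$ suffices.

## 5. Conclusion

We have proved that the LLE with the pseudo-SRS term, linear loss, and a localized pump supports solitons which attract all nearby inputs exponentially fast. For weak perturbations of the NLSE, their stability is decided by criterion (23), for any pump profile in $H^1$ and any ratio of the pseudo-SRS strength to the loss. The criterion replaces the ansatz-based prediction of Ref. [10] and extends the type of result obtained in Ref. [15] to a non-Hamiltonian derivative nonlinearity. It yields the stability window (26), the instability of solitons under narrow Gaussian pumps, and the sharpness of the power bound (28). Pump (31) provides exact stable solitons outside the perturbative regime.

The results pertain to the infinite line. The admissible range of $\varepsilon$, the size of the attraction basin, and the cases of equality in Eq. (23) have not been determined. The finite-domain simulations of Ref. [10] are outside the scope of the proofs.
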